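\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\bbs}{{\hat\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Loj}{{\L}ojasiewicz }
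\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Rea}{Re}

\title[{\L}ojasiewicz inequalities near simple bubble trees]
{A short proof of the {\L}ojasiewicz inequalities for almost harmonic maps near simple bubble trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rupflin's \Loj inequalities for maps from a surface of positive genus which are close to a constant map with one bubble attached at an unbranched point. The hypotheses, the exponents and the logarithmic factors are those of the original theorem. We compare the given map with the solution of a penalised equation on the sphere, so that their difference satisfies a coercive estimate. The bubble scale is then controlled by Pohozaev's identity and the absence of meromorphic functions of degree one.
\end{abstract}
\maketitle

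\section{Introduction}

Throughout, $(\Si,g)$ is a closed oriented surface of positive genus and $N\hookrightarrow\R^m$ is a closed Riemannian manifold, embedded isometrically. The Dirichlet energy and the tension of a map $u:\Si\to N$ are
\[
E(u)=\frac12\int_\Si\abs{\na u}^2\,dv_g,\qquad \tau(u)=P_u(\Delta u)=\Delta u+A(u)(\na u,\na u),
\]
where $P_p$ projects orthogonally onto $T_pN$ and $A$ is the second fundamental form. A map of finite energy with tension in $L^2$ belongs to $H^2$, see \cite{R08}, so we work with $H^2$ maps. A conformal change of $g$ preserves $E$ and changes $\norm{\tau(u)}_{L^2}$ by a bounded factor. As in \cite{R}, we therefore take $g$ to be hyperbolic, or flat of unit area.

Set $\iota=\frac12\inj(\Si,g)$. For $a\in\Si$ we write $F_a:B_\iota(a)\to\DD_{r_0}$ for an orientation preserving isometry onto a disc about $0$ in the Poincar\'e disc or in the Euclidean plane; in both cases $r_0<1$. Let $\pi:\C\to S^2\setminus\{p^*\}$ be the inverse stereographic projection from the north pole $p^*$, and let $\pi_\la(x)=\pi(\la x)$.

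Sequences of bounded energy whose tension tends to zero in $L^2$ subconverge to bubble trees \cite{DT,QT,LW}. We are concerned with the case of a constant base map and one bubble. This means that there are a non-constant harmonic map $\bbs:S^2\to N$, points $a_n\to a$, scales $\la_n\to\infty$ and a radius $\tilde r>0$ with
\begin{equation}\label{eq:tree}
\begin{aligned}
u_n&\to\bbs(p^*)&&\text{in }H^2_{loc}(\Si\setminus\{a\}),\\
u_n\circ F_a^{-1}-\bbs\circ\pi_{\la_n}(\,\cdot-F_a(a_n))&\to0&&\text{in }H^1(\DD_{\tilde r})\cap L^\infty(\DD_{\tilde r}).
\end{aligned}
\end{equation}

If $N$ is analytic, then Simon's theorem \cite[Theorem 3]{Simon} provides exponents $\gamma_1\in(1,2]$ and $\gamma_2\in(0,1]$ such that
\begin{equation}\label{eq:Simon}
\abs{E(v)-E(\bbs)}\leq C\norm{\tau(v)}_{L^2(S^2)}^{\gamma_1}
\quad\text{and}\quad
\dist_{L^2}(v,\HH)\leq C\norm{\tau(v)}_{L^2(S^2)}^{\gamma_2}
\end{equation}
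for all $v:S^2\to N$ which are close enough to $\bbs$ in $C^3$. Here $\HH$ is the set of harmonic maps in a fixed bounded $C^2$ neighbourhood of $\bbs$. Inequalities of this kind which allow for bubbling were found by Topping \cite{Topping} for maps between $2$-spheres, see also Waldron \cite{Waldron}. For general targets, Rupflin showed that \eqref{eq:Simon} carries over to the situation \eqref{eq:tree} with the same exponents. Our aim is a simpler proof of her theorem.

\begin{thm}[{\cite[Theorem 1.1]{R}}]\label{thm:1}
Let $\Si$ have positive genus and let $N$ be a closed analytic manifold of any dimension. Let $u_n:\Si\to N$ be maps of bounded energy with $\TT_n:=\norm{\tau(u_n)}_{L^2(\Si)}\to0$ which satisfy \eqref{eq:tree} for a bubble with $d\bbs(p^*)\neq0$. Set $\de_n:=\TT_n\abs{\log\TT_n}^{1/2}$ and let $\gamma_1,\gamma_2$ be exponents for which \eqref{eq:Simon} holds. Then for all large $n$
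\begin{equation}\label{claim:1}
\la_n^{-1}\leq C\de_n\qquad\text{and}\qquad\abs{E(u_n)-E(\bbs)}\leq C\de_n^{\gamma_1}.
\end{equation}
Moreover there are charts $F_{a_n}$ and harmonic maps $\om_n:S^2\to N$, converging smoothly to $\bbs$, such that for any fixed $r_1\in(0,\iota)$ and $s>0$ and all large $n$
\begin{align}
\norm{\na(u_n-\om_n\circ\pi_{\la_n}\circ F_{a_n})}_{L^2(B_{r_1}(a))}+\norm{\na u_n}_{L^2(\Si\setminus B_{r_1}(a))}&\leq C\de_n^{\gamma_2},\label{claim:2}\\
\norm{u_n-\om_n(p^*)}_{L^2(\Si)}&\leq C\de_n^{\gamma_2}+C\TT_n\abs{\log\TT_n},\label{claim:3}\\
\norm{u_n\circ(\pi_{\la_n}\circ F_{a_n})^{-1}-\om_n}_{L^2(S^2\setminus B_s(p^*))}&\leq C\de_n^{\gamma_2}.\label{claim:4}
\end{align}
\end{thm}

\begin{rmk}
Analyticity enters only through \eqref{eq:Simon}. The proof thus also covers smooth targets if all Jacobi fields along $\bbs$ are integrable, with $\gamma_1=2$ and $\gamma_2=1$.
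\end{rmk}

The proof in \cite{R} builds on the method of Malchiodi, Rupflin and Sharp \cite{MRS}, as does the recent work \cite{RW}. It constructs a non-compact manifold of adapted bubbles from Simon's finite dimensional reduction and the Green's function of $\Si$. It then proves a uniform spectral gap for the second variation normal to this manifold, expands the energy and its variations along the manifold, and compares $u_n$ with a nearest adapted bubble. Rupflin, Waldron and Woodward \cite{RWW} have since given a short proof of the energy inequality for maps on $\R^2$ which are constant outside a disc, using an $H^{-1}$ variant of Simon's inequality. Such maps can be viewed as maps on $S^2$, so their argument neither needs nor gives a bound on the bubble scale.

Our proof uses no manifold of bubbles, no Green's function, no uniform spectral gap and no energy expansion. It rests on two observations.

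First, the sphere $\om$ with which we compare a map $u$ need not come from a prescribed family. We define it by $\tau(\om)=KP_\om(\om-f)$, where $f$ is $u$ read in the coordinates of the bubble and $K$ is a large constant. The term with $K$ outweighs all negative and null directions of the second variation. Testing with the difference of the two maps therefore estimates this difference in $H^1$, and the equation then bounds $\tau(\om)$ in $L^2$.

Second, if the bound on the scale failed, this estimate would make $\la(u-\mathrm{const})$ converge to a harmonic function on $\Si\setminus\{a\}$ with a simple pole. Pohozaev's identity and Stokes' theorem force one complex component of the limit to be meromorphic, which is impossible in positive genus.

Several ingredients come from earlier work. The equation for $\om$ is a proximal step in the sense of Moreau \cite{Moreau}. The weighted norm, the logarithmic Poincar\'e inequality and the separate treatment of very large $\la$ are taken from \cite{R}. For very large $\la$ we use a variant of the neck estimates of \cite{QT,LW,Topping}. Pohozaev's identity was used by Yin \cite{Yin} to obtain balancing conditions between a bubble and its base. The obstruction by a meromorphic function is known from ghost components of pseudoholomorphic curves, compare \cite{Zinger,DW,ES}, and our Lemma \ref{lemma:pole} takes the place of the sign condition on the Green's function in \cite{MRS,R}.

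None of the results just listed is assumed. Besides \eqref{eq:Simon} and linear elliptic theory we quote two classical facts. Harmonic maps from $S^2$ are weakly conformal. And by \cite[Lemma 2.1]{DT} there is $\eps_0(N)>0$ such that every $v\in H^2(\DD_1,N)$ with $E(v)\leq\eps_0$ satisfies
\begin{equation}\label{eq:eps-reg}
\norm{\na^2v}_{L^2(\DD_{1/2})}\leq C\big(\norm{\na v}_{L^2(\DD_1)}+\norm{\tau(v)}_{L^2(\DD_1)}\big).
\end{equation}

Section \ref{sec:def} introduces the comparison map and states a uniform version of the estimates, Theorem \ref{thm:2}. Section \ref{sec:lemmas} contains the three lemmas from which we prove it in Section \ref{sec:proof2}, and Theorem \ref{thm:1} is deduced in Section \ref{sec:proof1}. The appendix, which is not needed for either theorem, recovers the formulation with adapted bubbles given in \cite{R}.

\section{Definition of the comparison map}\label{sec:def}

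Fix a harmonic map $\bbs:S^2\to N$ and set $M:=\norm{\na\bbs}_{L^\infty}+1$. As $N$ is compact,
\begin{equation}\label{eq:chord}
\abs{(p-q)-P_p(p-q)}\leq C\abs{p-q}^2\qquad\text{for }p,q\in N.
\end{equation}
For a map $v$ into $N$ the vector $\Delta v-\tau(v)=-A(v)(\na v,\na v)$ is normal to $N$. Hence there is a constant $C_N$, depending only on $N$, with
\begin{equation}\label{eq:normal}
\abs{(\Delta v-\tau(v))\cdot(v-q)}\leq C_N\abs{\na v}^2\abs{v-q}^2\qquad\text{for }q\in N.
\end{equation}

\begin{lemma}\label{lemma:R}
For every sufficiently large $K$ there is a continuous map $\RR$ from a neighbourhood of $\bbs$ in $L^4(S^2,\R^m)$ to $W^{2,4}(S^2,N)$ such that $\RR(\bbs)=\bbs$ and $\om=\RR(f)$ solves
\begin{equation}\label{eq:prox}
\tau(\om)=KP_\om(\om-f).
\end{equation}
\end{lemma}

\begin{proof}
Write $\om=\pi_N(\bbs+\xi)$, where $\pi_N$ is the nearest point projection and $\xi$ is a small $W^{2,4}$ section of $\bbs^*TN$. Since $P_\bbs$ is injective on $T_\om N$, equation \eqref{eq:prox} is equivalent to
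\[
G(\xi,f):=P_\bbs\big(\tau(\om)-KP_\om(\om-f)\big)=0.
\]
The map $G$ is smooth with values in the $L^4$ sections of $\bbs^*TN$. We have $G(0,\bbs)=0$ and $D_\xi G(0,\bbs)=L-K$, where the Jacobi operator $L$ is the connection Laplacian plus a term of order zero. For large $K$ the operator $L-K:W^{2,4}\to L^4$ is invertible, so the implicit function theorem applies.
\end{proof}

We fix such a $K$ with $K\geq6C_NM^2+1$.

To move between $\Si$ and $S^2$, let $r:=r_0/2$ and $D:=\DD_r$, and fix $\phi\in C_c^\infty(\DD_{r_0},[0,1])$ with $\phi=1$ on $D$. Given $a\in\Si$ and a chart $x=F_a$, we regard $\DD_{r_0}$ as a subset of $\Si$. For $\la\geq2$ define $\Pi=\Pi_{a,\la}:\Si\to S^2$ by
\[
\Pi(x):=\pi\big(\la x/\phi(x)\big)\ \text{ where }\phi(x)>0,\qquad\Pi:=p^*\ \text{ elsewhere}.
\]
In the chart $y\mapsto\pi(1/y)$ around $p^*$ this map reads $y=\phi(x)/(\la x)$. It is therefore smooth, and
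\begin{equation}\label{eq:Pi-out}
\abs{\Pi-p^*}+\abs{\na\Pi}\leq C\la^{-1}\qquad\text{on }\Si\setminus D.
\end{equation}
On $D$ we have $\Pi=\pi_\la$ and $\Pi^*g_{S^2}=\rho^2\abs{dx}^2$ for $\rho:=2\la/(1+\la^2\abs x^2)$. The complement of $\Omega:=\Pi(D)$ is a spherical cap of area at most $C\la^{-2}$. Since $\abs{\Pi-p^*}^2=4/(1+\la^2\abs x^2)$ on $D$, we also have
\begin{equation}\label{eq:Pi-log}
\int_{\DD_s}\abs x^2\rho^2\,dx\leq\int_{\DD_s}\abs{\Pi-p^*}^2\,dx\leq C\la^{-2}\log(1+\la s)\qquad\text{for }s\leq r.
\end{equation}

From now on we consider maps $u\in H^2(\Si,N)$, charts $F_a$ and scales $\la$ with
\begin{equation}\label{ass}
\norm{u-\bbs\circ\Pi_{a,\la}}_{L^\infty(\Si)}+\la^{-1}+\TT\leq\eps,\qquad\TT:=\norm{\tau(u)}_{L^2(\Si)}.
\end{equation}
The number $\eps>0$ is always taken to be sufficiently small. Constants $C$ depend only on $(\Si,g)$, $N$ and $\bbs$, and $o(1)$ denotes quantities which tend to zero with $\eps$, uniformly in $u$, $F_a$ and $\la$.

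\begin{defn}\label{def:comp}
Let $f:=u\circ(\Pi|_D)^{-1}$ on $\Omega$ and $f:=\bbs$ on $S^2\setminus\Omega$. We call $\om:=\RR(f)$ the \emph{comparison sphere} of $u$ and set
\[
z:=\om\circ\Pi:\Si\to N,\qquad w:=u-z,\qquad\norm w_*^2:=\int_\Si\abs{\na w}^2\,dv_g+\int_D\rho^2\abs w^2\,dx.
\]
\end{defn}

As $\norm{f-\bbs}_{L^\infty}\leq\eps$ and $W^{2,4}(S^2)\subset C^1(S^2)$, Lemma \ref{lemma:R} gives
\begin{equation}\label{eq:soft}
\norm{\om-\bbs}_{W^{2,4}}+\norm w_{L^\infty}=o(1),\qquad\abs{\na\om}\leq M,\qquad\abs{\Delta\om}\leq C,
\end{equation}
where the last bound comes from \eqref{eq:prox}. Integrating the square of \eqref{eq:prox} over $\Omega$ and over the cap, we also get
\begin{equation}\label{eq:tau-om}
\norm{\tau(\om)}_{L^2(S^2)}\leq K\norm w_*+C\la^{-1}.
\end{equation}

The uniform version of our estimates holds for smooth targets and reads as follows.

\begin{thm}\label{thm:2}
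Let $\Si$ have positive genus, let $N$ be closed and let $\bbs:S^2\to N$ be harmonic with $d\bbs(p^*)\neq0$. There are $\eps>0$ and $C<\infty$ such that \eqref{ass} implies $\TT>0$,
\begin{equation}\label{claim:A}
\la^{-1}+\norm w_*+\norm{\tau(\om)}_{L^2(S^2)}+\abs{E(u)-E(\om)}^{1/2}\leq C\TT\abs{\log\TT}^{1/2}
\end{equation}
and
\begin{equation}\label{claim:B}
\norm{u-\om(p^*)}_{L^2(\Si)}\leq C\TT\abs{\log\TT}.
\end{equation}
\end{thm}

\section{Properties of the comparison map and of the Pohozaev integral}\label{sec:lemmas}

\subsection{The coercive estimate}

\begin{lemma}\label{lemma:H1}
If \eqref{ass} holds, then
\[
\norm w_*^2+\abs{E(u)-E(\om)}\leq C\big(\la^{-2}+\TT\norm w_{L^2(\Si)}\big).
\]
\end{lemma}

\begin{proof}
We test the equations for $z$ and for $u$ with $w$. Write $I:=\int_D\rho^2\abs w^2dx$.

Extend $w|_D$ to $\C$ by $x\mapsto w(r^2/\bar x)$ and transfer it to $S^2$ by $\pi_\la$. This gives a bounded function $\tilde w\in H^1(S^2)$ whose Dirichlet integral over the cap $S^2\setminus\Omega$ is $\int_D\abs{\na w}^2$. By \eqref{eq:soft}, the cap contributes $O(\la^{-1}\norm{\na w}_{L^2}+\la^{-2})$ to the identity $\int_{S^2}(\na\om\cdot\na\tilde w+\Delta\om\cdot\tilde w)=0$. Using conformal invariance on $D$ and \eqref{eq:Pi-out} outside $D$, we find
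\[
\int_\Si\na z\cdot\na w=-\int_D\Delta z\cdot w\,dx+O\big(\la^{-1}\norm{\na w}_{L^2}+\la^{-2}\big).
\]
With respect to the Euclidean metric on $D$ we have $\abs{\na z}\leq M\rho$ and, by \eqref{eq:prox}, $\tau(z)=-K\rho^2P_zw$. So \eqref{eq:normal} gives
\begin{equation}\label{eq:test-z}
\Big|\int_\Si\na z\cdot\na w-K\int_D\rho^2\abs{P_zw}^2dx\Big|\leq C_NM^2I+\tfrac14\norm{\na w}_{L^2}^2+C\la^{-2}.
\end{equation}
For $u$ we use \eqref{eq:normal}, then $\abs{\na u}^2\leq2\abs{\na z}^2+2\abs{\na w}^2$ and $\norm w_{L^\infty}=o(1)$, to get
\begin{equation}\label{eq:test-u}
\begin{aligned}
\int_\Si\na u\cdot\na w&\leq\TT\norm w_{L^2}+C_N\int_\Si\abs{\na u}^2\abs w^2\\
&\leq\TT\norm w_{L^2}+2C_NM^2I+\tfrac14\norm{\na w}_{L^2}^2+C\la^{-2}.
\end{aligned}
\end{equation}
By \eqref{eq:chord} we have $\abs{P_zw}^2\geq\frac12\abs w^2$. Subtracting the two estimates thus yields
\[
\tfrac12\norm{\na w}_{L^2}^2+\big(\tfrac K2-3C_NM^2\big)I\leq\TT\norm w_{L^2}+C\la^{-2},
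\]
which by the choice of $K$ is the bound on $\norm w_*$. Finally, \eqref{eq:test-z} shows that
\[
E(u)-E(z)=\tfrac12\norm{\na w}_{L^2}^2+\int_\Si\na z\cdot\na w=O\big(\norm w_*^2+\la^{-2}\big),
\]
while $E(z)-E(\om)=E(z,\Si\setminus D)-E(\om,S^2\setminus\Omega)=O(\la^{-2})$.
\end{proof}

\subsection{Pohozaev's identity and the $L^2$ estimate}

For a function $v$ of $x=se^{i\theta}$ let
\[
Q_v(s):=\int_0^{2\pi}\big(\abs{s\partial_sv}^2-\abs{\partial_\theta v}^2\big)\,d\theta.
\]
Pohozaev's identity states that $Q_u(s)=2\int_{\DD_s}\Delta u\cdot(x\cdot\na u)\,dx$. As $x\cdot\na u$ is tangent to $N$, we may replace $\Delta u$ by the tension. Since $\abs{\na u}\leq\abs{\na w}+M\rho$ on $D$, we obtain from \eqref{eq:Pi-log} that
\begin{equation}\label{eq:Poho}
\abs{Q_u(s)}\leq C\TT\Big(s\norm w_*+\la^{-1}\big(\log(1+\la s)\big)^{1/2}\Big)\qquad\text{for }0<s\leq r.
\end{equation}

\begin{lemma}\label{lemma:L2}
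Assume \eqref{ass} and set $\La:=\min(\la,\TT^{-2})$, with $\La=\la$ if $\TT=0$. Then
\[
\norm w_{L^2(\Si)}\leq C(\log\La)^{1/2}\norm w_*+C\TT.
\]
\end{lemma}

\begin{proof}
We use coordinates $x=re^{-t+i\theta}$, $t\geq0$, and denote means over $\theta$ by a bar. The trace and Poincar\'e inequalities give $\norm{w-\bar w(0)}_{L^2(\Si)}\leq C\norm{\na w}_{L^2}$, so it suffices to bound $\bar w(0)$. On $\DD_{r/\la}$ we have $\rho\geq\la$, and the rescaled trace inequality gives $\abs{\bar w(\log\la)}\leq C\norm w_*$. By Cauchy--Schwarz, $\abs{\bar w(t)-\bar w(t')}\leq\abs{t-t'}^{1/2}\norm{\na w}_{L^2}$. Hence
\[
\abs{\bar w(\ell)}\leq C(\log\La)^{1/2}\norm w_*\qquad\text{for }\ell:=\log(\la/\La).
\]
If $\La=\la$, then $\ell=0$ and the proof is complete.

So let $\la>\La=\TT^{-2}$, and set $B:=\norm w_*+\TT$. The map $\Pi$ sends the cylinder $[0,\ell]\times S^1$ conformally into a cap of radius $C/\La\leq C\TT$. On this cylinder both the oscillation of $z$ and $\norm{\na z}_{L^2}$ are thus at most $C\TT$. It follows that $u$ has oscillation $o(1)$ there, that
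\[
\int_0^\ell\EE\,dt\leq CB^2\qquad\text{for }\EE(t):=\int_{S^1}\big(\abs{u_t}^2+\abs{u_\theta}^2\big)\,d\theta,
\]
and that it is enough to prove $\abs{\bar u(0)-\bar u(\ell)}\leq CB$.

Let $\mu(t):=\frac12\int_{S^1}\abs{u-\bar u}^2d\theta$. Then $\mu\in W^{2,1}$, and $2\mu\leq\EE$ by Wirtinger's inequality. Differentiating twice and integrating by parts in $\theta$ gives
\[
\mu''=\int_{S^1}\abs{u_t-\bar u'}^2+\abs{u_\theta}^2+(u-\bar u)\cdot(u_{tt}+u_{\theta\theta})\,d\theta.
\]
Here $\int_{S^1}\abs{u_\theta}^2=\frac12(\EE-Q_u)$ and $\abs{u_{tt}+u_{\theta\theta}}\leq C(\abs{u_t}^2+\abs{u_\theta}^2+\abs x^2\abs{\tau(u)})$. As $\abs{u-\bar u}=o(1)$ and $2\mu\leq\EE$, Young's inequality yields
\begin{equation}\label{eq:convex}
\mu''\geq\tfrac14\EE-b,\qquad b(t):=\abs{Q_u(re^{-t})}+C\int_{S^1}\abs x^4\abs{\tau(u)}^2d\theta.
\end{equation}
From \eqref{eq:Poho}, $\log(1+\la s)\leq\la s$ and $\la^{-1/2}\leq\TT$ we get $\abs{Q_u(re^{-t})}\leq Ce^{-t/2}B^2$. Since $dx=\abs x^2dt\,d\theta$ and $t^2\abs x^2\leq C$, it follows that $\int_0^\ell t^2b\,dt\leq CB^2$.

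We multiply \eqref{eq:convex} by $\psi^2$, where $\psi(t):=\min(t,\ell-t)$. Two integrations by parts give
\[
\int_0^\ell\psi^2\mu''\,dt=2\int_0^\ell\mu\,dt-2\ell\mu(\ell/2)\leq\int_0^\ell\EE\,dt.
\]
Hence $\int_0^\ell(1+\psi^2)\EE\,dt\leq CB^2$, and so
\[
\abs{\bar u(0)-\bar u(\ell)}^2\leq\Big(\int_0^\ell\EE^{1/2}dt\Big)^2\leq\int_0^\ell\frac{dt}{1+\psi^2}\int_0^\ell(1+\psi^2)\EE\,dt\leq CB^2.\qedhere
\]
\end{proof}

\subsection{Harmonic functions with a simple pole}

The next lemma is the point at which the genus matters. We write $\R^m=\C\times\R^{m-2}$.

\begin{lemma}\label{lemma:pole}
Let $h:\Si\setminus\{a\}\to\C\times\R^{m-2}$ be a harmonic function such that $h-(1/x,0)$ belongs to $H^1(D)$ in the chart $x=F_a$. Then $\lim_{s\to0}Q_h(s)>0$.
\end{lemma}

\begin{proof}
Points are removable for harmonic functions in $H^1$, so $h-(1/x,0)$ is smooth on $D$. Let $\zeta$ be the $\C$-component of $h$. As $x\to0$ we have $x^2\zeta_x\to-1$, while $\zeta_{\bar x}$ tends to some $\beta\in\C$. Thus
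\[
\abs{s\partial_s\zeta}^2-\abs{\partial_\theta\zeta}^2=4\Rea\big(x^2\zeta_x\overline{\zeta_{\bar x}}\big)\to-4\Rea\beta.
\]
The other components of $h$ are smooth, so $Q_h(s)\to-8\pi\Rea\beta$.

Since $\zeta$ is harmonic and $\zeta_{\bar x}$ is bounded near $a$, the form $\alpha:=\partial\bar\zeta=\overline{\zeta_{\bar x}}\,dx$ is holomorphic on all of $\Si$. Away from $a$ we have $d(\zeta\alpha)=\bar\alpha\wedge\alpha$. By Stokes' theorem,
\[
0\leq\frac1{2i}\int_\Si\bar\alpha\wedge\alpha=-\frac1{2i}\lim_{s\to0}\oint_{\abs x=s}\zeta\alpha=-\pi\bar\beta,
\]
with equality only if $\alpha=0$. In that case $\zeta$ would be a meromorphic function with exactly one pole, of order one, and hence a biholomorphism from $\Si$ to the Riemann sphere. As $\Si$ has positive genus, $\beta$ is real and negative.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

Inserting Lemma \ref{lemma:L2} into Lemma \ref{lemma:H1} and using Young's inequality, we obtain
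\begin{equation}\label{eq:w}
\norm w_*\leq C\la^{-1}+C\TT(\log\La)^{1/2}.
\end{equation}
We claim that, for suitable $\eps$ and $C$, assumption \eqref{ass} implies
\begin{equation}\label{eq:scale}
\la^{-1}\leq C\TT(\log\la)^{1/2}.
\end{equation}

Otherwise there are $u_j$, $F_{a_j}$ and $\la_j$ which satisfy \eqref{ass} with $\eps_j\to0$ and for which
\begin{equation}\label{eq:contra}
\la_j\TT_j(\log\la_j)^{1/2}\to0.
\end{equation}
Let $\om_j,z_j,w_j$ be as in Definition \ref{def:comp}. By \eqref{eq:w} we have $\norm{w_j}_*\leq C\la_j^{-1}$. The charts are parametrised by the unit tangent bundle of $\Si$, so we may assume that $a_j\to a$ and that $F_{a_j}\to F_a$ smoothly on compact subsets of $B_\iota(a)$.

As $\bbs$ is weakly conformal and $d\bbs(p^*)\neq0$, we can choose orthonormal coordinates on $\R^m=\C\times\R^{m-2}$ in which the differential of $y\mapsto\bbs(\pi(1/y))$ at $0$ is $y\mapsto\kappa(y,0)$, with $\kappa>0$. Let $c_j$ be the mean of $w_j$ over $\Si$ and consider
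\[
h_j:=\frac{\la_j}\kappa\big(u_j-\om_j(p^*)-c_j\big)=\frac{\la_j}\kappa\big(z_j-\om_j(p^*)\big)+\frac{\la_j}\kappa(w_j-c_j).
\]
Recall that $\Pi$ is given by $y=\phi(x)/(\la x)$ and that $\om_j\to\bbs$ in $C^1$. The first summand therefore converges to $(\phi(x)/x,0)$ in $C^1_{loc}(\Si\setminus\{a\})$. The second is bounded in $H^1(\Si)$. So a subsequence of $h_j$ converges weakly in $H^1_{loc}(\Si\setminus\{a\})$ to a function $h$ with $h-(\phi(x)/x,0)\in H^1(\Si)$. This function is harmonic on $\Si\setminus\{a\}$, because
\[
\abs{\Delta h_j}\leq C\la_j\abs{\tau(u_j)}+C\la_j^{-1}\abs{\na h_j}^2\to0\qquad\text{in }L^1_{loc}(\Si\setminus\{a\}).
\]
On compact subsets of $\Si\setminus\{a\}$ the energy of $u_j$ is $O(\la_j^{-2})$. Hence \eqref{eq:eps-reg} and \eqref{eq:contra} bound $h_j$ in $H^2_{loc}(\Si\setminus\{a\})$. By compactness of the trace, $\na(h_j\circ F_{a_j}^{-1})$ then converges strongly in $L^2$ on each circle $\abs x=s\in(0,r)$. Now \eqref{eq:Poho} and \eqref{eq:contra} give
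\[
\abs{Q_h(s)}=\lim_{j\to\infty}\kappa^{-2}\la_j^2\abs{Q_{u_j}(s)}\leq C\lim_{j\to\infty}\la_j\TT_j(\log\la_j)^{1/2}=0.
\]
This contradicts Lemma \ref{lemma:pole} and proves \eqref{eq:scale}. In particular $\TT>0$.

Set $\de:=\TT\abs{\log\TT}^{1/2}$. We have
\[
\la^{-1}\leq C\de\qquad\text{and}\qquad\la^{-1}(\log\la)^{1/2}\leq C\TT\abs{\log\TT}.
\]
Indeed, for $\la\leq\TT^{-2}$ this follows from \eqref{eq:scale}, and otherwise both left hand sides are at most $\la^{-1/2}\leq\TT$. As $\log\La\leq2\abs{\log\TT}$, estimate \eqref{eq:w} gives $\norm w_*\leq C\de$, and Lemma \ref{lemma:L2} gives $\norm w_{L^2}\leq C\TT\abs{\log\TT}$. The rest of \eqref{claim:A} now follows from \eqref{eq:tau-om} and Lemma \ref{lemma:H1}. Finally, $\norm{z-\om(p^*)}_{L^2(\Si)}\leq C\la^{-1}(\log\la)^{1/2}$ by \eqref{eq:Pi-out} and \eqref{eq:Pi-log}, which yields \eqref{claim:B}.\qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

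Comparison spheres are close to $\bbs$ in $W^{2,4}$, so we first check that this is enough for \eqref{eq:Simon}.

\begin{rmk}\label{rmk:topology}
The inequalities \eqref{eq:Simon} hold, with the same exponents, for all $v:S^2\to N$ near $\bbs$ in $W^{2,4}$. Indeed, $v$ and $v':=\RR(v)$ are then close to $\bbs$ in $C^{1,1/2}$, so two applications of Schauder's estimates to \eqref{eq:prox} show that $v'$ is close to $\bbs$ in $C^3$. Testing with $v-v'$ as in Lemma \ref{lemma:H1}, now on $S^2$, gives
\[
\norm{v-v'}_{H^1}^2+\abs{E(v)-E(v')}\leq C\norm{\tau(v)}_{L^2}\norm{v-v'}_{L^2}.
\]
The left hand side is thus at most $C\norm{\tau(v)}_{L^2}^2$, and \eqref{eq:prox} gives $\norm{\tau(v')}_{L^2}\leq C\norm{\tau(v)}_{L^2}$. As $\gamma_1\leq2$ and $\gamma_2\leq1$, the inequalities for $v'$ imply those for $v$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $x=F_a$ and $b_n=F_a(a_n)\to0$. Take $F_{a_n}=x-b_n$ in the flat case and $F_{a_n}=(x-b_n)/(1-\bar b_nx)$ in the hyperbolic case, and let $\Pi_n:=\Pi_{a_n,\la_n}$. Since $\pi(cy)\to\pi(y)$ uniformly in $y\in\C$ as $c\to1$, assumption \eqref{eq:tree} gives $\norm{u_n-\bbs\circ\Pi_n}_{L^\infty(\Si)}\to0$. So Theorem \ref{thm:2} applies for large $n$, and the comparison spheres $\tilde\om_n$ of $u_n$ converge to $\bbs$ in $W^{2,4}$. From \eqref{claim:A} and \eqref{eq:Simon} we get $\la_n^{-1}\leq C\de_n$ and
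\[
\abs{E(u_n)-E(\bbs)}\leq C\de_n^2+C\norm{\tau(\tilde\om_n)}_{L^2}^{\gamma_1}\leq C\de_n^{\gamma_1},
\]
which is \eqref{claim:1}.

By \eqref{eq:Simon} there are $\om_n\in\HH$ such that $v_n:=\tilde\om_n-\om_n$ satisfies $\norm{v_n}_{L^2}\leq C\de_n^{\gamma_2}$. The harmonic maps $\om_n$ are bounded in $C^2$, hence in every $C^k$, so they converge smoothly to $\bbs$. Subtracting the equations for $\tilde\om_n$ and $\om_n$ gives $\abs{\Delta v_n}\leq\abs{\tau(\tilde\om_n)}+C\abs{v_n}+C\abs{\na v_n}$. By the $L^2$ estimate for $\Delta$ and interpolation,
\begin{equation}\label{eq:vn}
\norm{v_n}_{C^0}\leq C\norm{v_n}_{H^2}\leq C\norm{\tau(\tilde\om_n)}_{L^2}+C\norm{v_n}_{L^2}\leq C\de_n^{\gamma_2}.
\end{equation}
Together with \eqref{claim:B} this proves \eqref{claim:3}. From \eqref{claim:A}, \eqref{eq:Pi-out} and \eqref{eq:vn} we further obtain
\[
\norm{u_n-\om_n\circ\Pi_n}_*\leq C\de_n+\norm{v_n}_{H^1(S^2)}+C\la_n^{-1}\leq C\de_n^{\gamma_2}.
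\]
The weighted $L^2$ part of this estimate gives \eqref{claim:4}, as $\Pi_n(D)\supset S^2\setminus B_s(p^*)$ for large $n$. The gradient part gives \eqref{claim:2}, because $\Pi_n$ and $\pi_{\la_n}\circ F_{a_n}$ agree on $D$ and have gradients of size $O(\la_n^{-1})$ outside any fixed neighbourhood of $a$.
\end{proof}

\appendix

\section{The formulation with adapted bubbles}

In \cite{R}, Theorem \ref{thm:1} and the applications to harmonic map flow are derived from \cite[Theorem 2.5]{R}, a statement about the set $\ZZ$ of adapted bubbles. We show that this statement also follows from Theorem \ref{thm:2}. Only the definitions from \cite[Section 2 and Appendix A]{R} are needed.

Let $V\subset\ker L$ be the space of Jacobi fields generated by M\"obius maps. Let $\Psi$ be the local inverse of
\[
\mathcal N(\xi):=P^{\ker L}\xi+P_\bbs\tau(\pi_N(\bbs+\xi)),
\]
where $P^{\ker L}$ is the $L^2$-orthogonal projection. By the inverse function theorem, $\Psi$ is Lipschitz from $L^2$ to $H^2$ near $0$. The set $\HH_0$ consists of the maps $\pi_N(\bbs+\Psi(\xi))$ with $\xi$ in a small closed ball of $\ker L\cap V^\perp$. (In the integrable case \cite{R} allows other slices of the manifold of harmonic maps. Near $\bbs$ these differ from this one only by M\"obius maps.) The set $\HH_1$ consists of the compositions of these maps with rotations that move $p^*$ by at most a small fixed amount.

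The elements $z_\la^{a,\eta}$ of $\ZZ$ depend continuously on $a\in\Si$, $\la\geq\la_1$ and $\eta\in\HH_1$. On $D$ they equal $\pi_N(\eta\circ\pi_\la+j)$ with $j(0)=0$ and $\norm j_{C^1}\leq C\la^{-1}$, and elsewhere they are $\eta(p^*)+O(\la^{-1})$ in $C^1$. As $\abs x\rho\leq1$, this gives
\begin{equation}\label{eq:A1}
\norm{z_\la^{a,\eta}-\eta\circ\Pi_{a,\la}}_{C^1(\Si)}\leq C\la^{-1}.
\end{equation}
The norm attached to $z=z_\la^{a,\eta}$ satisfies $C^{-1}\norm v_*\leq\norm v_z\leq C\norm v_*+C\la^{-1}\norm v_{L^\infty}$.

\begin{cor}
Let $\Si$, $N$ and $\bbs$ be as in Theorem \ref{thm:1}. Suppose that $\norm{\na(u-\tilde z)}_{L^2}+\norm{u-\tilde z}_{L^\infty}$ is sufficiently small for some $\tilde z=z_\la^{a,\eta}$, where $\la$ is sufficiently large and, after a rotation of $F_a$, the map $\eta$ is sufficiently close to $\bbs$. Set $\de:=\TT(1+\abs{\log\TT}^{1/2})$. Then
\[
\inf_{z\in\ZZ}\norm{u-z}_z\leq C\de\qquad\text{and}\qquad\abs{E(u)-E(\bbs)}\leq C\de^{\gamma_1}.
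\]
The infimum is attained, and every minimiser $z_{\la'}^{a',\eta'}$ satisfies $1/\la'+\norm{\tau(\eta')}_{C^2}\leq C\de$.
\end{cor}

\begin{proof}
Let $z'=z_{\la'}^{a',\eta'}$ satisfy $\norm{u-z'}_{z'}\leq\norm{u-\tilde z}_{\tilde z}$. Then $\na(z'-\tilde z)$ is small in $L^2$, so $\int\abs{\na z'}\abs{\na\tilde z}$ is bounded below. By \eqref{eq:A1} this forces
\begin{equation}\label{eq:A2}
\la/\la'+\la'/\la+\la\dist(a,a')\leq C.
\end{equation}
The infimum is thus taken over a compact set and is attained. All quantities to be estimated are bounded, so we may assume that $\TT$ is small. Theorem \ref{thm:2} then applies, and with \eqref{eq:Simon}, Remark \ref{rmk:topology} and \eqref{eq:A2} it gives the claims on the energy and on $\la'$.

For any parameters with \eqref{eq:A2}, and $F_{a'}$ chosen as in Section \ref{sec:proof1}, we have
\begin{equation}\label{eq:A3}
\norm{\Pi_{a',\la'}-S\circ\Pi_{a,\la}}_{C^1}\leq C\la^{-1},\qquad S(\pi(y)):=\pi\big(\tfrac{\la'}\la y-\la'F_a(a')\big),
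\end{equation}
because the factor $1-\overline{F_a(a')}x$ is $1+O(\abs x/\la)$ and has gradient $O(1/\la)$. Also, the weights $\rho$ for $(a,\la)$ and $(a',\la')$ are comparable.

Let $\om$ be the comparison sphere of $u$. The implicit function theorem gives a M\"obius map $S_0$ near the identity with $\om\circ S_0^{-1}=\pi_N(\bbs+\xi)$ and $\xi\perp V$. Then $\eta_0:=\pi_N(\bbs+\Psi(P^{\ker L}\xi))$ lies in $\HH_0$. Since $\xi=\Psi(\mathcal N(\xi))$,
\[
\norm{\om-\eta_0\circ S_0}_{H^2}\leq C\norm{\mathcal N(\xi)-P^{\ker L}\xi}_{L^2}\leq C\norm{\tau(\om)}_{L^2}\leq C\de.
\]
Write $S_0=R\circ S$ with a rotation $R$ and a map $S$ as in \eqref{eq:A3}, both near the identity. By \eqref{claim:A}, \eqref{eq:A1} and \eqref{eq:A3}, the corresponding adapted bubble $z=z_{\la'}^{a',\eta_0\circ R}$ satisfies $\norm{u-z}_z\leq C\de$.

Now let $z_{\la'}^{a',\eta'}$ be any minimiser, with $S$ as in \eqref{eq:A3}. The same three estimates give $\norm{\eta'-\om\circ S^{-1}}_{H^1(S^2)}\leq C\de$, the cap contributing $O(\la^{-1})$. Both maps are bounded in $C^1$, and $\int\tau(v)\cdot\chi=-\int\na v\cdot\na(P_v\chi)$. Together with \eqref{claim:A} this shows that
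\[
\Big|\int_{S^2}\tau(\eta')\cdot\chi\Big|\leq C\de\norm\chi_{C^1}\qquad\text{for all }\chi\in C^1(S^2,\R^m).
\]
After a rotation, $\eta'\in\HH_0$, and the definition of $\Psi$ gives $P_\bbs\tau(\eta')\in\ker L$. All norms on this finite dimensional space are equivalent, so $\norm{\tau(\eta')}_{C^2}\leq C\norm{P_\bbs\tau(\eta')}_{C^2}\leq C\de$.
\end{proof}

\end{document}
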